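# Hypersonic similarity with a strong leading shock and large expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang, Xiang and Zhang proved that steady potential flow past a Lipschitz wedge of thickness $\tau$ converges in $L^1$, at the rate $x\tau^2$, to a solution of the hypersonic small-disturbance equations. They assume that the scaled vertex angle and the total variation of the scaled wall slope are small. We remove the first assumption for every adiabatic exponent $\gamma>1$. For $1<\gamma<3$ we also allow large total variation: only the compressive turning of the wall behind the vertex must be small. The rate is unchanged and holds for all $x>0$. For convex profiles in a uniform stream no smallness assumption on the scaled profile remains, and we obtain the rate $\tau^2$ pointwise.

## 1. Introduction

Consider steady potential flow above a slender wall of height $\tau b(x)$, and fix $a=\tau M_\infty>0$. After the hypersonic scaling of Tsien and Van Dyke (see [1]), the equations in $\Omega=\{x>0,\ y>b(x)\}$ are

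$$
\big(\rho(1+\tau^2u)\big)_x+(\rho v)_y=0,\qquad v_x-u_y=0,\qquad u+\tfrac12(v^2+\tau^2u^2)+H(\rho)=0, \tag{1.1}
$$

where $H(\rho)=(\rho^{\gamma-1}-1)/((\gamma-1)a^2)$ and $1+\tau^2u>0$. The unknown is $U=(\rho,v)$, and

$$
U(0,\cdot)=U_0,\qquad v=(1+\tau^2u)\,b'\quad\text{on } y=b(x). \tag{1.2}
$$

The case $\tau=0$ is the hypersonic small-disturbance problem.

Throughout, $\underline U=(1,0)$ and $U_0-\underline U\in L^1\cap BV$. The function $b$ is Lipschitz with $b(0)=0$, and $b'\in BV$ is taken right-continuous. We write $TV^+(b')$ for the positive variation of $b'$ on $[0,\infty)$. It vanishes exactly when $b$ is concave, that is, when the body is convex.

An *entropy solution* is a locally $BV$ weak solution that attains $U_0$ in $L^1$, satisfies the wall condition in the sense of traces, and satisfies the entropy inequality in $\Omega$ for every convex entropy.

### Previous results

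- Kuang, Xiang and Zhang [1, Theorem 1.1] proved $\|U^\tau(x)-U^0(x)\|_{L^1}\le Cx\tau^2$, assuming $b'\in L^1$ and
$$TV(U_0)+|b'(0)|+TV(b')\ll1. \tag{1.3}$$
- Chen, Kuang, Xiang and Zhang [2] proved the same rate, and its optimality, for the full Euler system. They also assume (1.3).
- For large data and a straight wedge, with $\gamma-1+\tau^2$ small relative to the data, convergence was proved in [3]. In that setting [4] bounds the distance to the isothermal limit by $Cx(\gamma-1+\tau^2)$. For fixed $\gamma>1$ this bound does not tend to zero with $\tau$.
- At a fixed Mach number, strong shocks on almost straight wedges were treated by Zhang [5] and Chen–Li [6]. Hu and Qu [7] constructed flows past fixed smooth wedges of large curvature at sufficiently high Mach number. These papers do not address the similarity limit.

Under (1.3) every wave is weak, including the leading shock. The theorems below allow any size of the similarity parameter $K=ab'(0)$.

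### New results

**Theorem 1.** Fix $\gamma>1$, $a>0$ and
$$-\frac{2}{(\gamma-1)a}<\beta_-<0<\beta_+<\infty .$$
There are $\varepsilon_0,\tau_0,C>0$, depending only on these numbers, with the following property. Assume one of:

- **(A)** $\gamma<3$, $\ \beta_-\le b'\le\beta_+$, and $TV(U_0)+TV^+(b')\le\varepsilon_0$;
- **(B)** $0\le b'(0)\le\beta_+$, and $TV(U_0)+TV(b')\le\varepsilon_0$.

Then, for $0\le\tau\le\tau_0$, the front tracking approximations of Section 3 converge to a global entropy solution $U^\tau$ of (1.1)–(1.2). The limit does not depend on the choices made in the scheme. For all $\tau,\tilde\tau\in[0,\tau_0]$ and all $x>0$,

$$
\|U^\tau(x)-U^{\tilde\tau}(x)\|_{L^1(b(x),\infty)}+\int_0^x|U^\tau-U^{\tilde\tau}|(t,b(t))\,dt\le Cx\,|\tau^2-\tilde\tau^2|. \tag{1.4}
$$

Moreover, $\|u^\tau(x)-u^0(x)\|_{L^1}\le C\tau^2\big(x+\|U_0-\underline U\|_{L^1}\big)$.

**Theorem 2.** Let $1<\gamma<3$ and $U_0\equiv\underline U$. Let $b$ be concave, with $b'(0)>0$ and $\inf b'>-2/((\gamma-1)a)$. Let $0<X<\infty$; if $\inf b'>0$, then $X=\infty$ is also allowed.

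There are $C,\tau_1>0$, depending on $\gamma,a,b,X$, such that for $\tau\le\tau_1$ and $0<x<X$ the leading shocks $y=\chi^\tau(x)$ satisfy
$$|\chi^\tau(x)-\chi^0(x)|\le Cx\tau^2,$$
and
$$|U^\tau-U^0|(x,y)\le C\tau^2\quad\text{for a.e. } y \text{ not between }\chi^\tau(x)\text{ and }\chi^0(x).$$
The last bound also holds a.e. on the wall over $(0,X)$.

**Remarks.**

1. After the reflection $y\mapsto-y$, the hypotheses of [1, Theorem 1.1] are a special case of (B). Case (A) and Theorem 2 cover the surfaces of diamond and biconvex airfoils, where a strong shock interacts with large expansion fans. In (A) the shock may decay to zero strength.
2. The scaled pressure coefficient is $2(\rho^\gamma-1)/(\gamma a^2)$. Hence (1.4) gives the rate $\tau^2$ for the scaled lift and drag, and Theorem 2 gives it for the surface pressure pointwise.
3. The rates are sharp for every straight wedge $b=\beta x$, $\beta>0$, in a uniform stream. Behind the shock $v^\tau-v^0=\tau^2\beta u^\tau$, and $u^\tau\to-\beta^2/2-H(\rho^0)<0$.
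4. The restriction on $\beta_-$ is the vacuum threshold for an expansion ramp; see (2.1).
5. We treat potential flow only, and the incoming perturbation remains small. As in [1], solutions are front tracking limits. We do not claim uniqueness among all entropy solutions.

### Method

For $\gamma<3$ a rarefaction reflects from the leading shock as a rarefaction, so all other shocks remain weak. Related sign properties are used for smooth convex wedges in [7]. A maximum principle for differences of Riemann invariants then keeps two solutions uniformly close.

The $L^1$ estimate uses a functional of Bressan–Liu–Yang type [8, 9]. The usual weights require small total variation. We give both families the same exponential weight, increasing with the density, and this permits large rarefactions. The use of reflection weights at a strong shock follows [6, 10]. Treating a change of flux as an error at each front follows [1, 11].

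We assume (A) until Section 6.3, where the simpler case (B) is treated.

## 2. Waves

We regard $x$ as time, so the left and right states of a wave are its *lower* and *upper* states. Put $\mu=\tau^2$ and $c=\rho^{(\gamma-1)/2}/a$. The classical Prandtl–Meyer invariants, after scaling, are $z_1=\frac12(\varphi-\ell)$ and $z_2=\frac12(\varphi+\ell)$, where

$$
\varphi=\frac1\tau\arctan\frac{\tau v}{1+\mu u},\qquad 
\ell=\int_1^\rho\frac{c\sqrt{1-2\mu H-\mu c^2}}{\rho\,(1-2\mu H)}\,d\rho,\qquad
u=-\frac{v^2+2H}{1+\sqrt{1-\mu(v^2+2H)}} .
$$

On compact subsets of $\{\rho>0\}$ these functions, and the system itself, are smooth in $(U,\mu)$ for small $\mu\ge0$. At $\mu=0$, with $j=3-k$,

$$
v=z_1+z_2,\quad c=\frac1a+\frac{\gamma-1}{2}(z_2-z_1),\quad 
\lambda_k=v+(-1)^kc=\frac{(-1)^k}{a}+\frac{\gamma+1}2z_k+\frac{3-\gamma}2z_j. \tag{2.1}
$$

Thus the system is strictly hyperbolic and genuinely nonlinear for small $\mu$. The wall condition reads $\varphi=\Theta_\mu(b')$, where $\Theta_\mu(\beta)=\tau^{-1}\arctan(\tau\beta)$.

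The *strength* $\sigma$ of a wave is the upper value of $\varphi=z_1+z_2$ minus the lower value. Its *size* is $|\sigma|$. Shocks have $\sigma<0$. A $k$-rarefaction has $\sigma>0$ and joins $z$ to $z+\sigma e_k$.

We parametrize the local Hugoniot curves $S_k$ by $\sigma$. By the standard local theory [9, Chapter 5], the curves and their speeds are smooth in $(\sigma,z,\mu)$, and

$$
S_k(\sigma)z=z+\sigma e_k+O(\sigma^3),\qquad \text{speed}=\lambda_k(z)+\tfrac\sigma2\partial_{z_k}\lambda_k(z)+O(\sigma^2). \tag{2.2}
$$

The symmetry of the jump relations gives $S_k(-\sigma)S_k(\sigma)z=z$.

### 2.1 The shock polar

Take $\mu=0$ and a 2-shock with upper state $\underline U$, lower state $(\rho,v)$, $\rho>1$, and speed $s$. The jump relations give

$$
v=s(1-\rho^{-1}),\qquad s^2=\frac{2H(\rho)}{1-\rho^{-2}}=\frac{\int_1^\rho(t\,c(t))^2\,t^{-3}dt}{\int_1^\rho t^{-3}dt}.
$$

So $ds/d\rho>0$ for $\rho\ge1$, and $v$ increases from $0$ to $\infty$. Also $1/a<s<\rho c$. Since $s-v=s/\rho$, these are Lax shocks.

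Differentiate the jump relations in $\rho$ and multiply by the left eigenvector $\nabla z_k=\frac12((-1)^kc/\rho,\,1)$. This gives

$$
(\lambda_k-s)\frac{dz_k}{d\rho}=\frac12\frac{ds}{d\rho}(1-\rho^{-1})\big(s+(-1)^kc\big).
$$

Hence the polar is a graph $z_1=g(z_2)$, with

$$
g'=-\frac{s-c}{s+c}\cdot\frac{\lambda_2-s}{s-\lambda_1},\qquad 0<\lambda_2-s<s-\lambda_1 . \tag{2.3}
$$

Moreover $s^2/c^2=\int_{1/\rho}^1t^{\gamma-2}dt\big/\int_{1/\rho}^1t\,dt$. Therefore **$g'<0$ when $\gamma<3$**.

Let $\mathcal P$ be the arc $0\le v\le\beta_+$ of the polar, and let $z^*$ be its far end. Fix $\theta$ and $\omega$ with

$$
\max\Big\{\frac{|3-\gamma|}{\gamma+1},\ \max_{\mathcal P}\frac{|s-c|}{s+c}\Big\}<\theta<\omega<1,
$$

and put $\omega_1=1$, $\omega_2=\omega$. The rectangle
$$\mathcal R=[z_1^*,0]\times[\beta_-,z_2^*]$$
contains $\mathcal P$, and on it $c\ge\frac1a+\frac{\gamma-1}2\beta_->0$. We work in a fixed small neighbourhood of $\mathcal R$.

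Fix $\delta>0$ and consider shocks near $\mathcal P$ of size at least $\delta/2$. By the implicit function theorem, the polar persists when $\mu$ and the upper state $z^+$ are close to $0$. It is a smooth graph $z_1=g(z_2;z^+,\mu)$. The Lax inequalities hold uniformly on it, and

$$
|g'|<\theta,\qquad |g'|(s-\lambda_1)<\theta(\lambda_2-s). \tag{2.4}
$$

For $\gamma<3$, $g'$ is negative and bounded away from zero there.

### 2.2 Interactions

**(I1) Two weak waves** of strengths $\alpha,\alpha'$. Each outgoing strength differs from the sum of the incoming strengths of its family by at most an error $e$, where
$$e\le C|\alpha\alpha'|(|\alpha|+|\alpha'|),\qquad e=0\ \text{ for two rarefactions.}$$
This is Glimm's cubic estimate [12]. Indeed, by (2.2) the differences are $C^{2,1}$ functions of $(\alpha,\alpha')$. They vanish on both axes and are of third order at the origin. Integrating the mixed derivative gives the bound.

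**(I2) The wall.** A 1-wave reflects as a 2-wave of the same strength. A jump of the prescribed angle emits a 2-wave whose strength is minus that jump.

**(I3) A strong shock**, of size at least $\delta$, hit by a sufficiently weak wave of strength $\sigma$. The outcome is a strong shock and a 1-wave of strength $\sigma'$. The states change by $O(\sigma)$, since the polar is transversal to $e_1$.

If the weak wave is a 2-wave arriving from below, then $\sigma'=-g'\sigma+O(\sigma^2)$. Thus $|\sigma'|\le\theta|\sigma|$, and for $\gamma<3$ the signs agree. In particular, a rarefaction reflects as a rarefaction and lowers $z_2$ behind the shock by $\sigma$.

## 3. Front tracking

### 3.1 The scheme

Given $h>0$, choose a step function $U_{0,h}$ with finitely many jumps, equal to $\underline U$ for large $y$, such that
$$TV(U_{0,h})\le TV(U_0),\qquad \|U_{0,h}-U_0\|_{L^1}\le h.$$
Choose a step function $\beta_h$ with $\|\beta_h-b'\|_\infty\le h$ by sampling $b'$ at the left endpoints of a finite partition of $[0,\infty)$. We keep the true domain $\Omega$ and impose $\varphi=\Theta_\mu(\beta_h)$ on the wall.

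An *event* is a collision of two fronts, an arrival at the wall, or a jump of $\beta_h$. At $x=0$ and at each event we use the exact states of the Riemann solution, with these rules.

- A shock moves with a speed within $h$ of its exact speed.
- A rarefaction of strength at most $2h$ is one front. A larger one is split into fronts of strength at most $h$.
- The speed of a rarefaction front lies strictly between the characteristic speeds on its two sides. Hence two rarefaction fronts of the same family never meet.

Each speed is free in an open interval. As usual, we choose the speeds so that events occur one at a time and collisions are binary.

### 3.2 Two regimes

Let $\varepsilon>0$ be small, and assume
$$TV(U_0)+TV^+(b')\le\varepsilon,\qquad \mu\le\varepsilon,\qquad h\le\varepsilon .$$
Then $TV(b')\le\beta_+-\beta_-+2\varepsilon$. We prove the estimates in two regimes at once. The scheme itself does not depend on the regime.

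**Regime S.** Here $b'(0)>3\delta$ and we start at $x_0=0$. The shock from the vertex is the *leading shock* $y=\chi(x)$. All other fronts are called *weak*. The regime lasts while the leading shock has size at least $\delta$. Constants, and the required smallness of $\varepsilon$, may depend on $\delta$.

**Regime W.** We start just after some $x_0\ge0$ at which all states are within $\varepsilon$ of $\mathcal R$ and the total size of all shocks is at most $\varepsilon$. All fronts are called weak, and we put $\chi=+\infty$. Constants do not depend on $\delta$.

Constants never depend on $\varepsilon,h,\mu$ or $x$. The *layer* is the region $b<y<\chi$. A weak front is *bad* if it is a shock or lies above $\chi$. We use the following sums over the events after $x_0$:

- $E$ is the sum of the errors $e$ in (I1).
- $N$ is the sum of the cancellations $\min(|\alpha|,|\alpha'|)$ over collisions of a weak shock with a rarefaction of the same family.
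- $B$ is the total size of the weak fronts that hit the wall or the leading shock, and $B'$ is the part due to bad fronts.

**Lemma 1.** In either regime, for small $\varepsilon$, events do not accumulate, all states are within $C\varepsilon$ of $\mathcal R$, and
$$E\le\varepsilon,\qquad N+B'\le C\varepsilon,\qquad B\le C.$$
At each $x$ the weak fronts have total size at most $C$, and the bad fronts have total size at most $C\varepsilon$. In regime S the weak fronts have total size at most $C(\varepsilon+TV(b';[0,x]))$.

In particular, for $y<y'$ in the layer,

$$
z_k(y')-z_k(y)=\big(\text{total strength of the $k$-rarefactions between $y$ and $y'$}\big)+O(\varepsilon). \tag{3.1}
$$

*Proof.* We argue by induction over events. If the bounds hold before an event, each incoming weak front has size $O(\varepsilon)$. So (I1)–(I3) apply, and $E\le2\varepsilon$ after the event. We recover the stated bounds from this.

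*Strengths.* Give a $k$-front in the layer the weight $\omega_k$, and give fronts above $\chi$ a large constant weight. Let $V$ and $\Sigma$ be the weighted total sizes of the weak fronts and of the bad fronts.

Since $\theta<\omega<1$, each arrival at the wall or the leading shock lowers $V$ by a fixed multiple of the incoming size. The same holds for $\Sigma$ if the incoming front is bad. A rarefaction in the layer reflects as a rarefaction and leaves $\Sigma$ unchanged. Only upward jumps of $\beta_h$ emit shocks. Hence

$$
V+B/C\le V(x_0+)+TV(b';[x_0,x])+CE,\qquad 
\Sigma+(B'+N)/C\le\Sigma(x_0+)+\varepsilon+CE .
$$

In regime S, $V(0+)\le C\varepsilon$. In regime W, $\Sigma(x_0+)\le\varepsilon$, and $V(x_0+)\le C$ because the signed strengths add up to a difference of two values of $\varphi$. This gives the bounds on $V,\Sigma,B,B',N$, and (3.1).

*The error $E$.* Let $Q$ be the sum of $|\alpha\alpha'|$ over pairs of weak fronts on the same side of $\chi$, such that at least one is a shock and the family of the lower front is at least that of the upper one.

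A collision of weak fronts involving a shock changes $Q$ by at most $-|\alpha\alpha'|+CVe$. A crossing of two rarefactions does not change $Q$. A wave of strength $\sigma$ emitted by the wall or the leading shock adds at most $C\Sigma\sigma$ if it is a rarefaction, and at most $CV|\sigma|$ if it is a shock. Summing over the collisions of weak fronts that involve a shock,

$$
\sum|\alpha\alpha'|\le Q(x_0+)+C\varepsilon\big(B+TV(b')\big)+C(E+B'+\varepsilon)\le C\varepsilon .
$$

By (I1), $E\le C\varepsilon^2\le\varepsilon$.

*States.* In this paragraph inequalities hold up to $O(\varepsilon)$. Above $\chi$ the state is within $C\varepsilon$ of $\underline U$. In the layer, (3.1) shows that it suffices to bound $z$ from above at the top and from below at the wall.

- At the top in regime W, $z=0$.
- At the top in regime S, $z_1=g(z_2)\le0$. Only bad fronts can increase $z_2$ there, so $z_2\le z_2^*$.
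- At the wall only shocks can decrease $z_1$, so $z_1\ge z_1^*$. Also $z_2=\varphi-z_1\ge b'\ge\beta_-$.

A large fan emitted by the wall has constant $z_1$ and ends at $z_2=\Theta_\mu(\beta_h)-z_1$. It therefore exists and stays in the same region. This closes the induction.

*Finitely many events.* Consider $\sum(\sigma-h)_+$, summed over rarefaction fronts. Its increases add up to at most $2E+CB+TV(b')$, and each splitting lowers it by more than $h$. So there are finitely many splittings. Apart from splittings and jumps of $\beta_h$, no event increases the number of fronts.

The rest is a standard argument for two families (compare [13]). Suppose events accumulate at $\bar x<\infty$. Near $\bar x$ the number of fronts is constant, and so is the number above $\chi$. The wall and the fronts then form ordered Lipschitz curves $y_0=b\le y_1\le\dots\le y_n$.

Take a maximal block $y_i,\dots,y_l$, with $i<l$, in which every two neighbours meet infinitely often. Then $y_l-y_i\to0$ as $x\to\bar x$. The block lies either in the closed layer or above it. By maximality, $y_i$ is eventually the wall or a 1-front, and $y_l$ is eventually a 2-front, possibly the leading shock. Thus
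$$\dot y_i\le v(y_i+)+C\varepsilon,\qquad \dot y_l\ge v(y_l-)+1/C .$$
But $v(y_l-)\ge v(y_i+)-C\varepsilon$, by (3.1) or by the bound above $\chi$. So $y_l-y_i$ increases at a positive rate, a contradiction. ∎

In regime S, (3.1) gives $v(\chi-)\ge b'-C\varepsilon$. Therefore

$$
\chi(x)-b(x)\ge c_*x,\qquad c_*:=\tfrac12\min_{\mathcal P}(s/\rho)>0. \tag{3.2}
$$

The constant $c_*$ does not depend on $\delta$.

## 4. Spreading and a maximum principle

The next lemma is a form of the spreading of rarefactions of Glimm and Lax [14].

**Lemma 2.** In regime S, the weak fronts in $\chi(x)-r\le y<\chi(x)$ have total size at most $C(r/x+\varepsilon)$.

*Proof.* By Lemma 1 we may assume that $r/x$ is below a small constant, and we need only count rarefactions.

If a $k$-rarefaction front leaves a collision of weak fronts, its *parent* is the incoming $k$-rarefaction front, when there is one. Follow a set of rarefaction fronts backwards, replacing fronts by their parents and dropping those with no parent. By (I1), such collisions reduce the total strength of the set by at most $E\le\varepsilon$ altogether.

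Let the 2-rarefactions in the interval have total strength $m>\varepsilon$. The leading shock emits no weak 2-fronts. By (3.2) there is a fixed $\nu>0$ such that their ancestors stay away from the wall for $(1-\nu)x\le t\le x$.

Let $L(t)$ be the distance between the highest and the lowest ancestor. It has no downward jumps. Both coefficients of $z$ in the formula (2.1) for $\lambda_2$ are positive, so (3.1) gives $\dot L\ge m-C\varepsilon$. Thus $r\ge\nu x(m-C\varepsilon)$, as required.

A 1-front in the layer is slower than the leading shock by at least $1/C$, again by (3.1). So, up to total strength $\varepsilon$, the 1-rarefactions in the interval descend from waves emitted by the leading shock during $[x-Cr,x]$.

By (I3), these waves have total strength at most $CB'$ plus that of the 2-rarefactions absorbed from below during this period. Up to strength $\varepsilon$, the latter descend from 2-rarefactions lying within $C'r$ of the shock at $x-Cr$. The bound already proved applies to them. ∎

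Now let $U$ and $\tilde U$ be approximations for the same $U_0$ and $b$, with parameters $(\mu,h)$ and $(\tilde\mu,\tilde h)$. Assume both are in the same regime on $(x_0,x_1)$. Put
$$\chi_-=\min(\chi,\tilde\chi),\qquad \chi_+=\max(\chi,\tilde\chi),\qquad \xi=\chi_+-\chi_- .$$
The *gap* is $[\chi_-,\chi_+]$. Let $G(x)$ be the total size of the weak fronts of both solutions in it. In regime W there is no gap, and we put $\xi=G=0$.

Call $x$ *exceptional* if an event occurs there, or if a front of $U$ meets or leaves a front of $\tilde U$. There are finitely many such $x$ in $(x_0,x_1)$. Suprema below are taken over the other values of $x$.

**Lemma 3.** Let $m_0$ be the supremum of $|U-\tilde U|$ below the gap just after $x_0$. Then, outside the gap,
$$|U-\tilde U|\le C\big(m_0+\varepsilon+\sup G\big)\qquad\text{on }(x_0,x_1).$$

*Proof.* Above the gap both states are within $C\varepsilon$ of $\underline U$. In the layer of $U$ define

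$$
\zeta_k(x,y)=z_k(x,b(x)+)+\big(\text{total strength of the $k$-rarefactions below }y\big).
$$

By (3.1), $\zeta_k=z_k+O(\varepsilon)$. This function is nondecreasing in $y$ and jumps only at $k$-rarefactions.

An event may shift $\zeta_k$ away from the point where it occurs. At a collision the shift is at most $e$ plus the cancellation. At the wall it is zero for rarefactions and $O(|\sigma|)$ for shocks. By Lemma 1 the absolute values of all shifts add up to $O(\varepsilon)$.

Define $\tilde\zeta_k$ in the same way. Put $p_k=\zeta_k-\tilde\zeta_k$ on $b<y<\chi_-$, and let $P_k=\sup|p_k|$ over this region for $x_0<x<x_1$. The wall condition gives

$$|p_2|\le P_1+C\varepsilon\quad\text{at the wall}. \tag{4.1}$$

Just below $\chi_-$, both states are within $C(\varepsilon+G)$ of the polar. Hence

$$|p_1|\le\theta P_2+C(\varepsilon+G)\quad\text{just below }\chi_- . \tag{4.2}$$

Apart from the shifts, new values of $p_k$ appear only at exceptional $x$, in sectors between fronts issuing from one point. Compare the value in such a sector with the two values below and above all the weak fronts issuing from that point into the region.

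Suppose the value in the sector exceeds both. By monotonicity, $U$ has a $k$-rarefaction front issuing from the point below the sector, and $\tilde U$ has one above it. Take the nearest such fronts. Their speeds are $\lambda_k(z)+O(\varepsilon)$ and $\lambda_k(\tilde z)+O(\varepsilon)$, where $z,\tilde z$ are the states in the sector. This holds because the weak waves issuing from a point have total size $O(\varepsilon)$, unless they form a single 2-fan.

The lower front is the slower one. So (2.1) gives
$$\tfrac{\gamma+1}2\,p_k+\tfrac{3-\gamma}2\,p_j\le C\varepsilon,\qquad\text{hence}\qquad p_k\le\theta P_j+C\varepsilon .$$
Symmetrically, a value smaller than both comparison values satisfies $p_k\ge-\theta P_j-C\varepsilon$.

At an interior point the two comparison values are old values. At a boundary point one is old, and the other is controlled by (4.1) or (4.2), except in two cases.

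- *$p_1$ at the wall.* No 1-front issues from the wall, so there is no new value.
- *$p_2$ at $\chi_-$.* Say $\chi_-=\chi$. Then $U$ has no weak 2-front issuing from the point, so a new value is smaller than the old one below it. It can occur only above a 2-rarefaction front of $\tilde U$ that is slower than $\chi$. The Lax inequality for $\chi$ then gives $\lambda_2(\tilde z)\le\lambda_2(z)+C\varepsilon$, so $p_2\ge-\theta P_1-C\varepsilon$.

Induction over the exceptional values, including the shifts, yields
$$P_1\le\theta P_2+C(m_0+\varepsilon+\sup G),\qquad P_2\le P_1+C(m_0+\varepsilon).$$
Since $\theta<1$, the lemma follows. ∎

## 5. The $L^1$ estimate

Keep the preceding setting, and put $d=|\mu-\tilde\mu|+h+\tilde h$.

**Proposition 4.** In each regime there is $\eta>0$ with the following property. Suppose $\varepsilon\le\eta$. Suppose also that on $(x_0,x_1)$ we have $G\le\eta$, and $|U-\tilde U|\le\eta$ outside the gap. Then

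$$
\|U-\tilde U\|_{L^1}(x_1)+\xi(x_1)+\int_{x_0}^{x_1}|U-\tilde U|(x,b(x)+)\,dx
\le C\Big(\|U-\tilde U\|_{L^1}(x_0)+(x_1-x_0)\,d\Big).
$$

*Proof.* **Step 1: the functional.** Outside the gap write
$$\tilde U=S_2(q_2)S_1(q_1)U,$$
using the Hugoniot curves of the system with parameter $\mu$. Let $s_1,s_2$ be the speeds of these two jumps. Then $|q|$ is comparable to $|U-\tilde U|$.

Let $\alpha$ be a weak front, of family $k_\alpha$ and strength $\sigma_\alpha$. Put $\iota_\alpha=1$ if it belongs to $\tilde U$, and $\iota_\alpha=-1$ if it belongs to $U$. Coinciding fronts are counted as two consecutive fronts with an empty cell between them. For $i=1,2$ and $\varsigma=\pm1$ set

$$
n^\varsigma_{i,\alpha}=\begin{cases}k_\alpha-i,& i\ne k_\alpha,\\ \iota_\alpha\varsigma,& i=k_\alpha,\end{cases}
\qquad
A_i^\varsigma(y)=\ell+\tilde\ell+2\varsigma(\tilde z_i-z_i)+5\sum_{\substack{\text{weak shocks }\alpha\\ \text{below }y}}n^\varsigma_{i,\alpha}|\sigma_\alpha| .
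$$

Here each solution is written in its own invariants, and $\ell=z_2-z_1$. Let $[\,\cdot\,]_\alpha$ denote the upper value minus the lower value at $\alpha$. Then

$$
|\sigma_\alpha|\le n^\varsigma_{i,\alpha}\,[A_i^\varsigma]_\alpha\le9|\sigma_\alpha|. \tag{5.1}
$$

For a rarefaction this follows because only the $k_\alpha$-th invariant jumps, by $\sigma_\alpha$. For a shock, the terms before the sum jump by at most $4|\sigma_\alpha|$.

The four functions $A_i^\varsigma$ are bounded. Their variation may be large, but outside the gap **they differ from one another by $O(\eta)$**.

Put $W_i^\varsigma=\omega_ie^{\kappa A_i^\varsigma}$ below the gap and $W_i^\varsigma=\Lambda e^{\kappa A_i^\varsigma}$ above it. Write $W_i=W_i^{\operatorname{sgn}q_i}$, and define

$$
\Phi_0=\int_{\text{outside the gap}}\sum_iW_i|q_i|\,dy,\qquad 
\Phi=\Phi_0+Z\xi+\Lambda\sum_{\alpha\text{ in the gap}}|\sigma_\alpha|\,r_\alpha .
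$$

Here $r_\alpha$ is the distance from $\alpha$ to $\chi_+$ if $\alpha$ is a 2-front in the layer of its own solution. Otherwise it is the distance to $\chi_-$. The positive constants $\kappa,Z,\Lambda$ are chosen below.

Between exceptional values of $x$, summation by parts gives

$$
\dot\Phi_0=\sum_\alpha\mathcal E_\alpha+\sum_iW_i|q_i|(s_i-b')\Big|_{b+}-\sum_iW_i|q_i|(s_i-\dot\chi_-)\Big|_{\chi_--}+\sum_iW_i|q_i|(s_i-\dot\chi_+)\Big|_{\chi_++}. \tag{5.2}
$$

The first sum is over fronts outside the gap, and $\mathcal E_\alpha=\sum_i\big[W_i|q_i|(s_i-\dot y_\alpha)\big]_\alpha$. The last two terms are absent in regime W.

**Step 2: weak fronts.** We prove that $\mathcal E_\alpha\le Cd|\sigma_\alpha|$ for a suitable $\kappa$. Until $\kappa$ is fixed, constants are independent of $\kappa$ and $\Lambda$, provided $\kappa\ge1$ and $\kappa\eta$ is small.

Drop the index $\alpha$. Let $k$ be the family of the front and $j=3-k$. Superscripts $\pm$ denote values above and below it. All weights at the front are comparable to one number $W$, and $\kappa|\sigma|\le1$.

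Keep the numbers $W_i^\varsigma(y\pm)$ fixed. Replace the upper state of the front by the image of its lower state under $S_k(\sigma)$, and replace $\dot y$ by the speed of that jump. The state changes by $O(d|\sigma|)$ and the speed by $O(d)$. The expression $\mathcal E$ is Lipschitz in the state, with constant $CW$. It is affine in $\dot y$, with coefficient $O(W|\sigma|)$. So this replacement costs $O(Wd|\sigma|)$.

Now put
$$J_i^\pm=q_i^\pm(s_i^\pm-\dot y),\qquad D=|q_j^-|+|q_k^-q_k^+| .$$
We claim that, for some $m\in[1/C,C]$,

$$
q_k^+-q_k^-=\iota\sigma(1+O(\eta)),\qquad s_k^--\dot y=-\iota m\,q_k^++O(|q_j^-|),\qquad |J^+-J^-|\le C|\sigma|D. \tag{5.3}
$$

To see this, regard all quantities as smooth functions of $(q^-,\sigma)$ and a base state. There are three exact configurations.

- If $\sigma=0$, nothing jumps.
- If $q^-=0$, then $q^+=\iota\sigma e_k$ and $s_k^+=\dot y$.
- If $q^-=-\iota\sigma e_k$, then $q^+=0$ and $s_k^-=\dot y$.

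The first two configurations give the first formula in (5.3).

On $\{q_j^-=0\}$, both $q_k^+$ and $s_k^--\dot y$ vanish where $q_k^-+\iota\sigma=0$. They are therefore smooth multiples of $q_k^-+\iota\sigma$. By (2.2) the factors are $1+O(\eta)$ and $-\frac\iota2\partial_{z_k}\lambda_k+O(\eta)$. This gives the second formula, and also $|q_k^-+\iota\sigma|\le C(|q_k^+|+|q_j^-|)$.

Finally, $J^+-J^-$ vanishes in all three configurations. Smooth division bounds it by $C|\sigma|\big(|q_j^-|+|q_k^-|\,|q_k^-+\iota\sigma|\big)$. This proves (5.3).

Let $\varsigma_i^\pm$ be the signs of $q_i^\pm$, chosen equal if one of the two numbers is zero. By (5.3),

$$
\mathcal E\le T_j+T_k+CW|\sigma|(D+d),\qquad 
T_i=\Big(\varsigma_i^+W_i^{\varsigma_i^+}(y+)-\varsigma_i^-W_i^{\varsigma_i^-}(y-)\Big)J_i^- .
$$

There are two cases for each term.

- *$q_j$ keeps its sign.* The number $s_j^--\dot y$ has the sign of $j-k$ and is bounded away from zero. By (5.1), $T_j\le-\kappa W|\sigma||q_j^-|/C$.
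- *$q_j$ changes sign.* Then $J_j^+$ and $J_j^-$ have opposite signs. So $|q_j^-|\le C|J_j^+-J_j^-|\le C|\sigma|D$, and $T_j\le CW|\sigma|D$.
- *$q_k$ keeps its sign.* By (5.1) and (5.3),
$$T_k=\big|[W_k]\big|\,\iota J_k^-\le\kappa W|\sigma|\big(-|q_k^-q_k^+|/C+C\eta|q_j^-|\big).$$
- *$q_k$ changes sign.* Then $|q_k^\pm|\le2|\sigma|$ and $\varsigma_k^+=\iota\operatorname{sgn}\sigma$. Hence
$$T_k=\big(W_k(y+)+W_k(y-)\big)\big(m|q_k^-q_k^+|\operatorname{sgn}\sigma+O(|\sigma|D)\big).$$
For a shock the main term is negative. For a rarefaction, $|q_k^-q_k^+|\le4\sigma^2\le8d\sigma$.

Since $\kappa|\sigma|\le1$, every combination of cases gives
$$\mathcal E\le W|\sigma|D\,\big(C+C\kappa\eta-\kappa/C\big)+CWd|\sigma| .$$
Fix $\kappa$ large and then take $\eta$ small. The first term is then nonpositive. By Lemma 1, $\sum_\alpha\mathcal E_\alpha\le C(1+\Lambda)d$. From now on constants may depend on $\kappa$.

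**Step 3: the wall.** The sum $q_1+q_2$ is the difference of the two flow angles, so $q_1+q_2=O(d)$ at the wall. There we also have $s_i-b'=(-1)^ic+O(\eta)$ and $W_2/W_1=\omega+O(\eta)$. Since $\omega<1$, the wall term in (5.2) is at most
$$-|q(b+)|/C+Cd .$$

**Step 4: the leading shocks (regime S).** Let $q$ and $q'$ be the values just below and just above the gap. In the invariants of the $\mu$-system, the lower states of the two leading shocks differ by $q+O(\eta|q|+G)$. Their upper states differ by $O(|q'|+G)$. Subtracting the two polar relations, and the two speeds, gives

$$
|q_1|\le(|g'|+C\eta)|q_2|+C(|q'|+G+d),\qquad |\dot\xi|\le C(|q_2|+|q'|+G+d).
$$

By (2.4) and $\theta<\omega$, the term at $\chi_-$ in (5.2) is at most

$$
W_1\big((\theta-\omega)(\lambda_2-s)+C\eta\big)|q_2|+C(|q'|+G+d)\le-|q_2|/C+C(|q'|+G+d).
$$

Both characteristic speeds ahead of a leading shock are smaller than its speed by at least $1/C$. So the term at $\chi_+$ is at most $-\Lambda|q'|/C$.

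The two shock speeds differ by $O(\eta)$. Each state in the gap is within $O(\eta)$ of the corresponding state of the leading shock. The uniform Lax inequalities therefore give $\dot r_\alpha\le-1/C$ for every front in the gap. So the last term of $\Phi$ has derivative at most $-\Lambda G/C$.

The constants in this step do not depend on $Z$ or $\Lambda$. Choose $Z$ small and then $\Lambda$ large. Between exceptional values of $x$ we obtain, in either regime,

$$
\dot\Phi+|q(b+)|/C\le Cd . \tag{5.4}
$$

**Step 5: exceptional values of $x$.** The solutions are continuous in $L^1$. So $\Phi_0$ can jump only through the shock sums in $A_i^\varsigma$. By Lemma 1 the changes of these sums, in the supremum norm, add up to $O(\varepsilon)$.

The gap sum in $\Phi$ increases by at most $2\Lambda e\xi$ at a collision of weak fronts. It increases by at most $\Lambda|\sigma|\xi$ when a front of size $|\sigma|$ enters the gap. Note that $\xi\le\Phi/Z$.

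The total size of all entering fronts is bounded. For fronts emitted by a leading shock this follows from $B\le C$. For the others, consider the total size of the 2-fronts below the gap and of all fronts above it. Each entry lowers this quantity by the size of the entering front. By the speed inequalities of Step 4, no front rejoins this set from the gap. The quantity increases only by interaction errors and by emission from the wall, and these increases have bounded sum. (A collision of weak fronts on an edge of the gap is counted as occurring just outside it.)

Thus each jump satisfies $\Phi(x+)\le e^{\pi_x}\Phi(x-)$, with $\pi_x\ge0$ and $\sum_x\pi_x\le C$. Together with (5.4), this gives
$$\Phi(x_1)+\int_{x_0}^{x_1}|q(b+)|\,dx\le C\big(\Phi(x_0+)+(x_1-x_0)d\big).$$
Finally, $\|U-\tilde U\|_{L^1}+\xi\le C\Phi$. Since $\xi(x_0)=0$, we also have $\Phi(x_0+)\le C\|U-\tilde U\|_{L^1}(x_0)$. ∎

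## 6. Proofs of the theorems

### 6.1 Comparison of approximations in case (A)

We use regime W with $4\delta$ in place of $\varepsilon$, and with $m_0\le C\delta$ for a constant independent of $\delta$. Lemma 3 then gives $|U-\tilde U|\le C\delta$. Fix $\delta$ so small that Lemma 1 and Proposition 4 apply in this situation. Then take $\varepsilon$ small depending on $\delta$.

Each approximation exists globally. If $b'(0)\le3\delta$, it is in regime W from the start. Otherwise it is in regime S until its leading shock first has size below $2\delta$. If that happens, Lemma 1 shows that regime W applies from then on.

Choose $x_b\in(0,1]$ with $TV(b';[0,x_b])\le\varepsilon$, and let $h,\tilde h\le\varepsilon x_b$. We claim that for all $x$,

$$
\|U-\tilde U\|_{L^1}(x)+\int_0^x|U-\tilde U|(t,b(t)+)\,dt\le C(h+\tilde h+xd). \tag{6.1}
$$

*Suppose $b'(0)\le3\delta$.* Just after $x=0$ all states are within $C\delta$ of $\underline U$, unless both solutions have a large centred 2-fan at the vertex. In that case their states on each ray differ by $O(\varepsilon)$, by (2.1). So $m_0\le C\delta$, and Proposition 4 in regime W gives (6.1).

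*Suppose $b'(0)>3\delta$.* Let $x_*\le\infty$ be the first $x$ at which either leading shock has size below $2\delta$. An event changes this size by $O(\varepsilon)$. So both solutions are in regime S up to and just beyond $x_*$. Here $m_0\le C\varepsilon$.

For $x\le x_b$, Lemma 1 gives $G\le C\varepsilon$. For $x\ge x_b$, Lemmas 1 and 2 give $G\le C(\xi/x+\varepsilon)$.

Thus, as long as $\xi(t)\le\sqrt\varepsilon\,t$ for $x_b\le t\le x$, Lemma 3 bounds $|U-\tilde U|$ outside the gap by $C\sqrt\varepsilon$. Proposition 4 then applies and gives
$$\xi(x)\le C(h+\tilde h+xd)\le C\varepsilon x\qquad(x\ge x_b).$$
At $x=x_b$ this conclusion needs no assumption on $\xi$. Since $\xi$ is continuous and $C\varepsilon<\sqrt\varepsilon$, it holds up to $x_*$.

This proves (6.1) for $x\le x_*$. Applying Lemmas 2 and 3 once more gives, on the same interval,

$$
\xi\le C(h+\tilde h+xd),\qquad G\le C\varepsilon,\qquad |U-\tilde U|\le C\varepsilon\ \text{ outside the gap}. \tag{6.2}
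$$

If $x_*<\infty$, then by (6.2) both leading shocks have size $2\delta+O(\varepsilon)$ just after $x_*$. So both solutions are in regime W, with parameter $4\delta$, from $x_0=x_*$ on. For small $\varepsilon$, their distance at $x_*+$ is at most $C\delta$ everywhere, including the former gap, with $C$ independent of $\delta$. Proposition 4 in regime W extends (6.1) to all $x$.

### 6.2 Passage to the limit

Take $\mu=\tilde\mu$ in (6.1). The approximations are Cauchy in $L^1$ as $h\to0$, locally uniformly in $x$, whatever choices are made in the scheme. Call the limit $U^\tau$. Their wall values converge in $L^1_{\rm loc}$ to some $U_w$.

The total variation and the front speeds are uniformly bounded. So $x\mapsto U^\tau(x,b(x)+\cdot)-\underline U$ is Lipschitz in $L^1$. Hence $U^\tau$ is locally $BV$ and attains $U_0$.

Each front violates the jump relations by $O(h|\sigma|)$, so $U^\tau$ is a weak solution.

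For the entropy inequality, let $(\mathsf E,\mathsf Q)$ be a convex entropy pair in the conserved variables $w$. Follow the Hugoniot curve $w(t)$ from the upper state $w^+$ of a shock to its lower state. Differentiating the jump relations gives Lax's identity

$$
s[\mathsf E]-[\mathsf Q]=\int\dot s(t)\,\Big(\mathsf E(w^+)-\mathsf E(w(t))-\nabla\mathsf E(w(t))\cdot(w^+-w(t))\Big)dt .
$$

We have $\dot s>0$ for weak shocks by (2.2). For leading shocks it follows from Section 2.1 and smooth dependence on $(z^+,\mu)$. So every shock dissipates entropy, up to the speed error $O(h|\sigma|)$. A rarefaction front contributes $O(\sigma^2)=O(h\sigma)$. The entropy inequality follows in the limit.

It remains to identify $U_w$ with the trace of $U^\tau$. Pass to the limit in Green's formula, with test functions that need not vanish on the wall. This shows that the normal fluxes
$$\rho\big(v-(1+\mu u)b'\big)\qquad\text{and}\qquad u+b'v$$
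agree a.e. for $U_w$ and for the trace. The first vanishes for $U_w$, so the trace satisfies the wall condition. The second then equals $(1+\mu b'^2)u+b'^2$. It determines $u$, hence $v$, and hence $\rho$ by Bernoulli's law. So the trace is $U_w$.

Letting $h,\tilde h\to0$ in (6.1) now gives (1.4), with $\varepsilon_0=\tau_0^2=\varepsilon$. The estimate for $u$ follows from
$$|u^\tau-u^0|\le C|U^\tau-U^0|+C\tau^2|U^0-\underline U|,\qquad \|U^0(x)-\underline U\|_{L^1}\le\|U_0-\underline U\|_{L^1}+Cx .$$

### 6.3 Case (B)

Replace $\mathcal R$ by $\mathcal P$, and call every weak front bad. Since $TV(b')\le\varepsilon$, the proof of Lemma 1 gives $V=\Sigma\le C\varepsilon$ and $B\le C\varepsilon$ in regime S. It now uses only $|\sigma'|\le\theta|\sigma|$ from (I3), and not the sign of $g'$.

The paragraph on states is replaced by a direct observation. The state behind the leading shock changes by at most $CB$ in total. So all states in the layer stay within $C\varepsilon$ of the point of $\mathcal P$ with $v=b'(0)$.

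Consequently, if $b'(0)>3\delta$, regime S lasts forever, $G\le C\varepsilon$, and $|U-\tilde U|\le C\varepsilon$ outside the gap. If $0\le b'(0)\le3\delta$, the same estimates in regime W keep all states within $C\delta$ of $\underline U$.

In both cases the hypotheses of Proposition 4 hold without Lemmas 2 and 3. The proof of that proposition does not use $\gamma<3$. So (6.1) holds, and Section 6.2 completes the proof of Theorem 1. ∎

### 6.4 Proof of Theorem 2

Choose $\beta_\pm$ so that (A) holds. Since $TV(U_0)=TV^+(b')=0$, we may take $\varepsilon=\tau^2$ and compare $\mu=\tau^2$ with $\tilde\mu=0$. We may also decrease $\delta$, because the solutions do not depend on it.

It suffices to choose $\delta$, independently of $\tau$ and $h$, so that $x_*\ge X$. Indeed, (6.2) then shows that the leading shocks converge as $h\to0$, and it gives both estimates in the limit. The bound on the wall follows from the convergence of the traces.

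In regime S we have $z_1\le C\varepsilon$ and $z_2\ge b'(x)-C\varepsilon$ throughout the layer, by the proof of Lemma 1. Since $|g'|<\theta$, the leading shock has size at least

$$(1-\theta)\,z_2(\chi-)-C\varepsilon. \tag{6.3}$$

If $\inf b'>0$, choose $3\delta<(1-\theta)\inf b'$. Then $x_*=\infty$ for small $\varepsilon$.

Otherwise $X<\infty$. Put $\beta_0=b'(0)/2$, and choose $t_0\in(0,X)$ with $b'\ge\beta_0$ on $[0,t_0]$. Set
$$r=\frac{c_*t_0}{2X},\qquad Y(x)=\chi(x)-r(X-x).$$
By (3.2), the curve $Y$ lies in the layer for $t_0\le x<X$, as long as regime S lasts. At $x=t_0$ we have $z_2\ge\beta_0-C\varepsilon$ on it.

Apart from shifts of total size $O(\varepsilon)$, the function $\zeta_2$ of Lemma 3 decreases along $Y$ only when a 2-rarefaction front crosses $Y$ from below. Such a front has speed at least $\dot Y\ge1/a+r-C\varepsilon$. By (2.1) and $z_1\le C\varepsilon$, we then have $z_2\ge r/2-C\varepsilon$ on $Y$ just after the crossing.

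Hence $z_2\ge\min(\beta_0,r/2)-C\varepsilon$ along $Y$. By (3.1) the same bound holds behind the leading shock, and it also holds there for $x\le t_0$. The number $r$ does not depend on $\delta$, so we may choose
$$3\delta<(1-\theta)\min(\beta_0,r/2).$$
For small $\varepsilon$, (6.3) then gives $x_*\ge X$. ∎

## References

1. J. Kuang, W. Xiang, Y. Zhang, Convergence rate of hypersonic similarity for steady potential flows over two-dimensional Lipschitz wedge, *Calc. Var. PDE* 62 (2023); arXiv:2107.11725.
2. G.-Q. Chen, J. Kuang, W. Xiang, Y. Zhang, Hypersonic similarity for steady compressible full Euler flows over two-dimensional Lipschitz wedges, *Adv. Math.* (2024); arXiv:2304.12925.
3. J. Kuang, W. Xiang, Y. Zhang, Hypersonic similarity for the two dimensional steady potential flow with large data, *Ann. Inst. H. Poincaré C* 37 (2020), 1379–1423.
4. G.-Q. Chen, J. Kuang, W. Xiang, Y. Zhang, Convergence rate of the hypersonic similarity for two-dimensional steady potential flows with large data, *Nonlinearity* 38 (2025), 045013.
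5. Y. Zhang, Steady supersonic flow past an almost straight wedge with large vertex angle, *J. Differential Equations* 192 (2003).
6. G.-Q. Chen, T.-H. Li, Well-posedness for two-dimensional steady supersonic Euler flows past a Lipschitz wedge, *J. Differential Equations* 244 (2008).
7. D. Hu, A. Qu, Hypersonic flow onto a large curved wedge and the dissipation of shock wave, arXiv:2409.10059.
8. A. Bressan, T.-P. Liu, T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, *Arch. Ration. Mech. Anal.* 149 (1999).
9. A. Bressan, *Hyperbolic Systems of Conservation Laws*, Oxford University Press, 2000.
10. M. Lewicka, K. Trivisa, On the $L^1$ well posedness of systems of conservation laws near solutions containing two large shocks, *J. Differential Equations* 179 (2002).
11. S. Bianchini, R. M. Colombo, On the stability of the standard Riemann semigroup, *Proc. Amer. Math. Soc.* 130 (2002).
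12. J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965).
13. D. Amadori, G. Guerra, Global BV solutions and relaxation limit for a system of conservation laws, *Proc. Roy. Soc. Edinburgh A* 131 (2001).
14. J. Glimm, P. D. Lax, *Decay of Solutions of Systems of Nonlinear Hyperbolic Conservation Laws*, Mem. Amer. Math. Soc. 101, 1970.
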